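\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{On uniform eventowns via counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $n=2m$, $k=2t$ and $n\geq k^3$.
  We prove that at most $\binom{m}{t}$ subsets of size $k$ can be chosen in an $n$-set so that any two of them share an even number of points, and that only the atomic families reach this bound.

  Cherkashin and Prozorov obtained the same conclusion for $n>10k^7$ by Delsarte linear programming.
  Our proof takes about a page and consists of a single induction on subsets, which bounds their degrees.
\end{abstract}

\section{Introduction}

\subsection{The eventown problem}

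Write $[n]=\{1,\dots,n\}$. An \emph{eventown} is a family of subsets of $[n]$ in which any two members, distinct or not, have an intersection of even size.
To get an example, fix $\lfloor n/2\rfloor$ disjoint pairs in $[n]$, called \emph{atoms}, and take all unions of atoms.
This is the \emph{atomic construction}, and it has $2^{\lfloor n/2\rfloor}$ members.
By a theorem of Berlekamp~\cite{Berlekamp} and Graver~\cite{Graver}, no eventown is larger.
For even $n$ the extremal families are the binary self-dual codes~\cite{RainsSloane}, so in general they need not be atomic.

The theorem has since been developed in several directions.
Sudakov and Vieira~\cite{SudakovVieira} studied parity conditions on intersections of three or more sets.
Antipov and Cherkashin~\cite{AntipovCherkashin} approached the problem through the Lov\'asz theta function, and Han, Zhang and Zhao~\cite{HanZhangZhao} recently considered supersaturation.

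\subsection{The uniform problem}

Throughout the paper $n=2m$ and $k=2t$ with $t\geq1$.
An eventown is \emph{$k$-uniform} if all its members have size $k$.
Let $m_{\mathrm{ev}}(n,k)$ be the largest size of a $k$-uniform eventown on $[n]$.
Given a partition of $[n]$ into $m$ atoms, the unions of exactly $t$ atoms form the \emph{atomic eventown} $\mathcal A_t$. Hence
\[
    m_{\mathrm{ev}}(n,k)\geq|\mathcal A_t|=\binom mt .
\]

Deza, Erd\H{o}s and Frankl~\cite{DEF} showed that for $n>n_0(k)$ a family of $k$-subsets of $[n]$, any two distinct members of which have intersection size in a given set $L$, has at most $\prod_{\ell\in L}\frac{n-\ell}{k-\ell}$ members.
For $L=\{0,2,\dots,k-2\}$ this product equals $\binom mt$.
Frankl and Tokushige~\cite{FranklTokushige} studied uniform eventowns in their own right. They proved the sharp bound for large $n$ and suggested a linear-programming approach to smaller $n$.
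These general results need $n$ to be at least exponential in $k$.

Cherkashin and Prozorov~\cite[Theorem~1.1]{CherkashinProzorov} reached a polynomial range: for $n>10k^7$ the maximum is $\binom mt$, and every extremal family is atomic.
Their upper bound rests on estimates for determinants built from the eigenvalues of the Johnson scheme.
Their proof of uniqueness passes through the distance distribution of an extremal family and a classification of maximal $4$-uniform eventowns.
Here we prove their theorem, in a wider range, by direct counting.

\begin{theorem}\label{th:main}
    Let $n=2m$, $k=2t$ and $n\geq k^3$. Then every $k$-uniform eventown $\mathcal F$ on $[n]$ satisfies
    \[
        |\mathcal F|\leq\binom mt ,
    \]
    with equality if and only if $\mathcal F=\mathcal A_t$ for some partition of $[n]$ into $m$ atoms.
\end{theorem}

The whole proof rests on Lemma~\ref{lm:key}, which bounds the number of members containing a set $S$.
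We argue by downward induction on $|S|$.
For even $|S|$ the step is double counting.
For odd $|S|$, any two members containing $S$ must share one more point.
Then either a single extra point lies in all these members, or each of them contains one of at most $(k-1)^2$ sets of size $|S|+2$.
In the second case the bound is strict, and this also yields uniqueness.

Both tools are classical.
The induction that alternates double counting with the search for a common point, and the recovery of atoms from points of large degree, go back to Deza, Erd\H{o}s and Frankl~\cite{DEF}; see also~\cite[Section~2.3]{Kupavskii}.
They find the common point with the help of sunflowers.
We use instead the covering argument for intersecting families, which comes from Erd\H{o}s, Ko and Rado~\cite{EKR} and Erd\H{o}s and Lov\'asz~\cite{ErdosLovasz}.
Ago and Katona~\cite{AgoKatona} have already used that argument in place of sunflowers to get a polynomial range for $L=\{1,\dots,s\}$, and a similar count of degrees is applied to constant-weight codes with even distances in~\cite{EvenDistances}.
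Our contribution is the observation that, for eventowns, the induction hypothesis bounds the degrees of the covering sets well enough to finish the proof.
None of the cited results is used below.

\paragraph{Structure of the paper.}
Section~\ref{sec:degrees} fixes the notation and records two identities.
In Section~\ref{sec:upper} we state the key lemma and read off the upper bound.
The lemma is proved in Section~\ref{sec:proof}, and the extremal families are determined in Section~\ref{sec:uniqueness}.

\section{Degrees in a uniform family}\label{sec:degrees}

From now on $n\geq k^3$, and $\mathcal F$ is a $k$-uniform eventown on $[n]$.
The \emph{degree} of a set $S\subseteq[n]$ is
\[
    d(S):=|\{f\in\mathcal F: S\subseteq f\}|.
\]
In particular, $d(\emptyset)=|\mathcal F|$.
A member containing $S$ has $k-|S|$ points outside $S$, so
\begin{equation}\label{eq:count}
    (k-|S|)\,d(S)=\sum_{x\in[n]\setminus S}d(S\cup\{x\}).
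\end{equation}

We compare the degrees in $\mathcal F$ with those in $\mathcal A_t$. Put
\[
    D_j:=\binom{m-j}{t-j}\quad\text{for }0\leq j\leq t,
    \qquad
    D_j:=0\quad\text{for }j>t.
\]
Thus $D_j$ is the number of members of $\mathcal A_t$ containing $j$ given atoms. We have
\begin{equation}\label{eq:recurrence}
    (k-2j)D_j=(n-2j)D_{j+1},\qquad 0\leq j<t.
\end{equation}
Since $\frac{n-2j}{k-2j}\geq\frac nk\geq k^2$ for these $j$, and $D_{t+1}=0<D_t$, it follows that
\begin{equation}\label{eq:gap}
    (k-1)^2D_{j+1}<D_j,\qquad 0\leq j\leq t.
\end{equation}
The assumption $n\geq k^3$ enters the proof only through~\eqref{eq:gap}.

\section{The upper bound}\label{sec:upper}

Both parts of Theorem~\ref{th:main} follow from the next lemma.

\begin{lemma}\label{lm:key}
    Let $S\subseteq[n]$ and $j=\lceil|S|/2\rceil$. Then
    \begin{enumerate}
        \item[(i)] $d(S)\leq D_j$;
        \item[(ii)] if $|S|$ is odd, $|S|<k$ and $d(S)=D_j$, then some point $y\notin S$ lies in every member of $\mathcal F$ that contains $S$.
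    \end{enumerate}
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
    Part (i) with $S=\emptyset$ gives $|\mathcal F|\leq D_0=\binom mt$.
\end{proof}

\section{Proof of Lemma~\ref{lm:key}}\label{sec:proof}

We use downward induction on $|S|$.
If $|S|>k$ then $d(S)=0$, and if $|S|=k$ then $d(S)\leq1=D_t$.
Now let $|S|<k$, and assume that (i) holds for all larger sets.

Suppose first that $|S|=2j$.
By~\eqref{eq:count}, the induction hypothesis and~\eqref{eq:recurrence},
\[
    (k-2j)\,d(S)\leq(n-2j)D_{j+1}=(k-2j)D_j,
\]
so $d(S)\leq D_j$.

Suppose next that $|S|=2j-1$.
We may assume that some $f\in\mathcal F$ contains $S$, since otherwise $d(S)=0<D_j$.
There are two cases.
\begin{itemize}
    \item Some point $y\notin S$ lies in every member containing $S$.
    Then $d(S)=d(S\cup\{y\})\leq D_j$ by the induction hypothesis.

    \item There is no such point.
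    Then for each $y\in f\setminus S$ we can fix a member $f_y\supseteq S$ with $y\notin f_y$.
    Let $g$ be any member containing $S$.
    The set $g\cap f$ has even size and contains the set $S$ of odd size, so $g$ contains a point $y\in f\setminus S$.
    For the same reason $g$ contains a point $z\in f_y\setminus S$, and $z\neq y$ because $y\notin f_y$.
    The set $S\cup\{y,z\}$ has size $2j+1$, so its degree is at most $D_{j+1}$ by the induction hypothesis.
    Therefore, by~\eqref{eq:gap},
    \[
        d(S)\leq\sum_{y\in f\setminus S}\ \sum_{z\in f_y\setminus S}d(S\cup\{y,z\})
        \leq(k-1)^2D_{j+1}<D_j .
    \]
\end{itemize}
Thus (i) holds in both cases.
Equality is possible only in the first case, which proves (ii). \qed

\section{Uniqueness}\label{sec:uniqueness}

Let $|\mathcal F|=\binom mt=D_0$.
By~\eqref{eq:count} with $S=\emptyset$ and~\eqref{eq:recurrence} with $j=0$,
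\[
    \sum_{x\in[n]}d(\{x\})=kD_0=nD_1 .
\]
No summand exceeds $D_1$ by Lemma~\ref{lm:key}(i), so every point has degree exactly $D_1$.

Call two points \emph{equivalent} if they lie in exactly the same members of $\mathcal F$.
By Lemma~\ref{lm:key}(ii), for each point $x$ there is a point $y\neq x$ lying in all members that contain $x$.
Since $x$ and $y$ have the same degree, they are equivalent.
On the other hand, three distinct equivalent points $x,y,z$ would give
\[
    D_1=d(\{x\})=d(\{x,y,z\})\leq D_2,
\]
contrary to~\eqref{eq:gap}.
Hence the equivalence classes partition $[n]$ into $m$ pairs, which we take as atoms.
Every member of $\mathcal F$ is a union of classes, so $\mathcal F\subseteq\mathcal A_t$.
The two families have the same size, and therefore coincide.
Conversely, every $\mathcal A_t$ is an eventown of size $\binom mt$.
Theorem~\ref{th:main} is proved. \qed

\begin{remark}
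    The theorem fails for $n=2k$ when $t$ is even.
    Indeed, mark one point in each of the $m=k$ atoms, and add to $\mathcal A_t$ all sets that take one point from every atom and contain an even number of marked points.
    A new set meets a member of $\mathcal A_t$ in $t$ points, and two new sets disagree in an even number of atoms.
    So we obtain a $k$-uniform eventown of size $\binom mt+2^{m-1}$; it is a layer of the classical self-dual code $d_n^+$, see~\cite{RainsSloane}.
    We do not know whether a lower bound on $n$ that is linear in $k$ suffices in Theorem~\ref{th:main}.
\end{remark}

\end{document}
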